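# Poisson level spacings for almost all integrable quantum maps in genus zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenangles of the quantized Hamilton flows $U_N=\exp(2\pi iN\Phi(\hat I))$ on $\mathbb{C}P^1$. For $\Phi=\alpha\phi+\beta x$ with $\phi''\neq0$, Zelditch proved that the pair correlation function is Poisson for almost all $(\alpha,\beta)$ along a sparse sequence of Planck constants. We show that his theorem is false along the full sequence: for $\phi=x^2$ it fails for almost all parameters. With seven parameters it holds along the full sequence, and no hypothesis on $\phi$ is needed. Our main result is that, for almost every smooth or analytic $\Phi$, the rescaled spectrum converges to a Poisson process along the full sequence. In particular the level spacings distribution tends to $e^{-s}ds$.

## 0. Introduction

This paper is about the Berry–Tabor conjecture [B.T] for the integrable quantum maps introduced by Zelditch in [Z]. Let $\hat I$ be the quantized action variable on $\mathbb{C}P^1$ at Planck constant $1/N$, normalized to have eigenvalues $j/N$, $1\le j\le N$. The flow of a Hamiltonian $\Phi(I)$ is quantized by $U_N=\exp(2\pi iN\Phi(\hat I))$, where the time has been absorbed into $\Phi$. The eigenangles are
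$$\theta_j=\theta_{N,j}=N\Phi(j/N)\bmod 1,\qquad 1\le j\le N .$$

Three statistics describe them on the scale of the mean spacing. For a function $F$ on $\mathbb R^{k-1}$ put $F_N(x)=\sum_{n\in\mathbb Z^{k-1}}F(N(x+n))$. The *$k$-level correlation measure* is
$$R_k^{(N)}(F)=\frac1N\sum_{j_1,\dots,j_k\ \mathrm{distinct}}F_N(\theta_{j_1}-\theta_{j_k},\dots,\theta_{j_{k-1}}-\theta_{j_k}).$$
The pair correlation function (PCF) of [Z] is $R_2^{(N)}$ together with the diagonal term $\delta_0$. The *level spacings distribution* $\mu_N$ is the empirical distribution of the $N$ gaps between consecutive eigenangles, each multiplied by $N$. Finally, let $\xi_N$ be the point process $\{N(\theta_j+n-u):1\le j\le N,\ n\in\mathbb Z\}$, with $u$ uniform in $[0,1]$. Its *generating functional* is
$$G_N(g)=\int_0^1\prod_{x\in\xi_N}(1-g(x))\,du ,$$
for measurable, compactly supported $g:\mathbb R\to[0,1]$. For a generic $\Phi$ the conjecture predicts that:

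- $R_k^{(N)}$ is *Poisson*, that is, $R_k^{(N)}(F)\to\int F$ for all $F\in C_c(\mathbb R^{k-1})$;
- $\xi_N$ tends to the Poisson process of intensity one, and $\mu_N\to e^{-s}ds$.

The main theorem of [Z] concerns $\Phi=\alpha\phi+\beta x$ with $\phi''\ne0$. It bounds the variance of the PCF in $(\alpha,\beta)$, and deduces that the PCF is almost everywhere Poisson along $N_m=[m(\log m)^4]$. Zelditch and Zworski [Z.Z] allow any sequence with $\sum(\log N_m)^3/N_m<\infty$. The results we know of that involve all $N$ require an average over $N$: Cesàro means for polynomial $\phi$ in [Z.Add], and shorter averages for a Diophantine quadratic phase in Marklof–Yesha [M.Y]. The full sequence, the higher correlations and the level spacings were all left open in [Z].

More is known in neighbouring models. Sinai [S.1] and Major [Maj] (see also [Mi]) proved the Poisson law for lattice points near a random curve, but their curves are too rough to come from a smooth Hamiltonian [Mar]. VanderKam [V] obtained Poisson correlations for flat tori up to an order growing with the dimension. Lutsko, Rome and Technau [L.R.T] proved that $\alpha n^d\bmod 1$ almost always has Poisson $k$-level correlation when $d>(2k)^{4k}$, so that its level spacings are approximately exponential for large $d$.

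Our first result shows that the subsequence in Zelditch's theorem cannot be removed. Euler's function is denoted by $\varphi_E$.

**Theorem A.** *Let $\Phi=\alpha\phi+\beta x$ and let $\mathcal N\subset\mathbb N$ be infinite.*

*(a) Suppose $\phi\in C^2[0,1]$ and $\phi''$ does not vanish. For $T>0$ and band-limited $f$ (§1),*
$$\int_{-T}^T\!\int_{-T}^T\Big|R_2^{(N)}(f)-\int f\Big|^2d\alpha\,d\beta=O\Big(\frac{\log N}{N}\Big).$$
*If $\sum_{N\in\mathcal N}(\log N)/N<\infty$, the PCF is Poisson along $\mathcal N$ for almost all $(\alpha,\beta)$.*

*(b) Suppose $\phi=x^2$, $\alpha\neq0$ and $\sum_{N\in\mathcal N}\varphi_E(N)/N^2=\infty$. Then for almost all $\beta$, neither the PCF nor the level spacings distribution tends to its Poisson limit along $\mathcal N$.*

Part (b) applies to the full sequence, to the primes and to $[m\log m]$. So the exponent $4$ in $[m(\log m)^4]$ can be lowered to any number above $2$, but not to $1$.

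Finitely many further parameters remove this obstruction, whatever the unperturbed spectrum is.

**Theorem B.** *Let $k\ge2$ and $D\ge4k-1$. Let $\omega_{N,j}$ be arbitrary real numbers, and put*
$$\theta_{N,j}=\omega_{N,j}+N\sum_{d=1}^Da_d\,(j/N)^d .$$
*For Lebesgue almost all $a\in\mathbb R^D$ the following hold.*

*(a) The PCF is Poisson along the full sequence $N\to\infty$.*

*(b) For every measurable, compactly supported $g:\mathbb R\to[0,1]$, with $\lambda=\int g$,*
$$\limsup_{N\to\infty}|G_N(g)-e^{-\lambda}|\le\lambda^k/k!.$$

*(c) $R_k^{(N)}$ is Poisson along a sequence which omits only $O(X^{1-c})$ of the integers $N\le X$, where $c=c(k)>0$.*

One may take $\omega_{N,j}=N\phi(j/N)$, with or without the lower order terms of a polyhomogeneous symbol. Theorem B supports Sinai's suggestion, recorded in [Z], that the degree of Poisson behaviour grows with the number of parameters. Letting that number be infinite gives our main result.

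**Theorem C.** *Let $\phi$ be any real function on $[0,1]$. Let $a_1,a_2,\dots$ be independent random variables, each with a density, such that $\sum|a_d|<\infty$ almost surely. Put $\Phi(x)=\phi(x)+\sum_{d\ge1}a_dx^d$. Then for almost every $\Phi$:*

*(a) as $N\to\infty$ through all integers, $\xi_N$ converges in distribution to the Poisson process of intensity one, $\mu_N\to e^{-s}ds$ weakly, and the PCF is Poisson;*

*(b) along one sequence of density one, $R_k^{(N)}$ is Poisson for every $k$.*

The randomness only selects the Hamiltonian, which is then fixed as $N\to\infty$.

**Corollary.** *The Hamiltonians satisfying (a) and (b) are prevalent, in the sense of [H.S.Y], in $C^\infty[0,1]$ and in the space of real entire functions. For a prevalent $\phi$, the Hamiltonian $\alpha\phi+\beta x$ satisfies (a) and (b) for almost all $(\alpha,\beta)$.*

The proofs have to overcome two difficulties. First, a variance of order $1/N$ is not summable. We use a fourth moment when the quantum numbers $j$ are far apart, and a second moment, which is then smaller than $1/N$, when they are close. Second, rare clusters of eigenangles can make high moments diverge, as Sinai observed for random quadratic polynomials [S.2] (the first four moments converge [P]). We therefore cut the spectrum into sparse pieces, in the spirit of the superposition heuristic of Berry and Robnik [B.R], and apply inclusion–exclusion to the pieces. At most one close pair of quantum numbers then has to be controlled at a time. Inclusion–exclusion for individual levels is standard [K.R], and §2 is a refinement of the count in [Z] and [Z.Z].

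We do not decide whether two parameters suffice along the full sequence for a *given* non-quadratic $\phi$. Nor do we prove that $R_k^{(N)}$, $k\geq3$, converges along the full sequence.

## 1. Test functions and level spacings

We write $e(x)=e^{2\pi ix}$ and $\hat f(y)=\int f(x)e(-x\cdot y)dx$. The distance from $x$ to $\mathbb Z$ is $\|x\|$. Throughout, $N$ is large.

A continuous $f$ is *band-limited* if $f(x)\ll(1+x^2)^{-1}$ and $\hat f$ has compact support. For such $f$, and for $f\in C_c^\infty$, Poisson summation gives
$$f_N(x)=\frac1N\sum_{\ell\in\mathbb Z}\hat f(\ell/N)e(\ell x),\tag{1}$$
and likewise in several variables. For every bounded interval $I$ and $\delta>0$, the Beurling–Selberg functions $f_-\le 1_I\le f_+$ are band-limited, with $\operatorname{supp}\hat f_\pm\subset[-\delta,\delta]$ and $\int f_\pm=|I|\pm1/\delta$ [Va]. Given $T$, we let $w$ be the majorant of $[-T,T]$ with $\delta=1/2$.

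It suffices to prove each almost everywhere statement for one test function at a time, because countably many test functions determine the rest. For $R_k^{(N)}$ this follows from positivity; for $k=2$ the Beurling–Selberg functions of rational intervals will do. For $G_N$ it follows from $|G_N(g)-G_N(g')|\le\int|g-g'|$, which holds since $\xi_N$ has intensity one. We also use repeatedly that $X_N\to0$ almost everywhere if $\sum_N\int|X_N|^2<\infty$.

**Proposition 1.1.** *Suppose $G_N(g)\to e^{-\int g}$ for all $g$. Then $\xi_N$ converges in distribution to the Poisson process of intensity one, and $\mu_N\to e^{-s}ds$.*

**Proof.** Taking $g=1-e^{-f}$ with $0\le f\in C_c(\mathbb R)$ gives convergence of the Laplace functionals, which is the first assertion. Next, $G_N(1_{(0,s]})$ is the measure of the set of $u$ for which $(u,u+s/N]$ contains no eigenangle. Hence
$$G_N(1_{(0,s]})=\int(x-s)_+\,d\mu_N(x).$$
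These convex functions of $s$ tend to $e^{-s}$. So their right derivatives $-\mu_N((s,\infty))$ tend to $-e^{-s}$ for every $s>0$. ∎

## 2. Mean square Poisson statistics: Proof of Theorem A (a)

We prove a localized estimate which will be needed again in §4.

**Proposition 2.1.** *Let $\phi$ and $f$ be as in Theorem A (a), and let $\theta_j=\omega_j+\alpha N\phi(j/N)+\beta j$. Let $1\le H\le N$ and $\mathcal P=\{(j,j'):0<|j-j'|\le H\}$. Uniformly in the $\omega_j$,*
$$\int_{-T}^T\!\int_{-T}^T\Big|\frac1N\sum_{\mathcal P}f_N(\theta_j-\theta_{j'})-\frac{|\mathcal P|}{N^2}\int f\Big|^2d\alpha\,d\beta\ll\frac{H\log N+(\log N)^4}{N^2}.$$

**Proof.** By (1), the expression inside the absolute value is
$$N^{-2}\sum_{\ell\ne0}\hat f(\ell/N)\sum_{0<|h|\le H}\sum_je\big(\ell(\theta_{j+h}-\theta_j)\big),$$
with $|\ell|\ll N$. Up to a constant, the phase equals $\ell h(\beta+\alpha\psi_h(j))$, where
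$$\psi_h(j)=\int_0^1\phi'\Big(\frac{j+th}N\Big)dt .$$
Insert the majorant $w(\alpha)w(\beta)$ and expand the square. The integral is at most a constant times $N^{-4}$ times the number of solutions of
$$\ell_1h_1=\ell_2h_2=:s\neq0,\qquad |s|\,|\psi_{h_1}(j_1)-\psi_{h_2}(j_2)|\le1 .$$
Since $\phi''$ does not vanish, $|\psi_h(j)-\psi_h(j')|\gg|j-j'|/N$. So there are $O(N(1+N/|s|))$ choices of $(j_1,j_2)$.

Up to signs, the first equation is solved by $h_1=vr_1$, $h_2=vr_2$, $\ell_1=tr_2$, $\ell_2=tr_1$, with $r_1,r_2$ coprime and $s=r_1r_2vt$. The number of its solutions is
$$\ll\sum_{r_1,r_2\le H}\frac{HN}{\max(r_1,r_2)^2}\ll HN\log N ,$$
and the sum of $1/|s|$ over them is $O((\log N)^4)$. The total count is therefore $O(N^2H\log N+N^2(\log N)^4)$. ∎

Taking $H=N$ gives the variance bound of Theorem A (a). The almost everywhere statement follows by §1.

## 3. Resonances and a lattice point problem

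In §§3–6 the $\theta_j$ are those of Theorem B. We may assume $D=4k-1$, since any further terms can be absorbed into $\omega_{N,j}$ by Fubini's theorem. We fix $T$ and write $\mathbb E$, $\mathbb P$ for normalized Lebesgue measure on $a\in[-T,T]^D$. Implied constants may depend on $k$, $T$ and the test functions, but not on the $\omega_{N,j}$.

### 3.1 Resonant lists

A *list* $L$ is a finite sequence of pairs $(\ell_r,j_r)$ with $\ell_r\in\mathbb Z$ and $1\le j_r\le N$. Put
$$L(\theta)=\sum_r\ell_r\theta_{j_r},\qquad L(Q)=\sum_r\ell_rQ(j_r/N)$$
for a polynomial $Q$. Let $\|Q\|_1$ be the sum of the absolute values of the coefficients of $Q$. We call $L$ *resonant* if $|L(Q)|\le\|Q\|_1/N$ whenever $\deg Q\le D$.

**Lemma 3.1.** *Let $\mathcal L$ be a finite family of lists with $\sum_r\ell_r=0$, closed under changing the sign of all the $\ell_r$. Let $c_L=O(1)$ be independent of $a$, and let $p\in\{2,4\}$. Then $\mathbb E|\sum_{L\in\mathcal L}c_Le(L(\theta))|^{p}$ is at most a constant times the number of $p$-tuples from $\mathcal L$ whose concatenation is resonant.*

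**Proof.** Insert the majorant $\prod_dw(a_d)$ and expand. A concatenation $L$ contributes $O(\prod_d|\hat w(NL(x^d))|)$. This vanishes unless $|L(x^d)|\le1/N$ for $1\le d\le D$. Also $L(1)=0$. ∎

The next lemma says that well separated parts of a resonant list must resonate separately.

**Lemma 3.2.** *Let $L$ be resonant with at most $D+1$ entries, and let $0<\Delta\le1$. Let $J\subset[1,N]$ be an interval such that each $j_r\notin J$ is at distance at least $\Delta N$ from $J$. Then the sublist $L_J$ of entries with $j_r\in J$ satisfies*
$$|L_J(q)|\ll\Delta^{-D}\|q\|_1/N\qquad(\deg q\le3).$$

**Proof.** Let $P(x)=\prod_{j_r\notin J}(x-j_r/N)$, of degree $m$. Suppose there are $p\geq1$ distinct nodes $j_r/N$ with $j_r\in J$, so that $m+p-1\le D$. On the interval $J/N$, the derivatives of $q/P$ of order less than $p$ are $O(\Delta^{-D}\|q\|_1)$. The same bound then holds for the divided differences of $q/P$ at the nodes.

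By Newton's formula, the polynomial $A$ of degree less than $p$ which interpolates $q/P$ at the nodes has $\|A\|_1\ll\Delta^{-D}\|q\|_1$. The polynomial $Q=AP$ has degree at most $D$, and $L(Q)=L_J(q)$. ∎

### 3.2 Lists with four entries

Let $2\le B<N$. A list with four entries is a *$B$-solution* if all $|\ell_r|\le BN$ and
$$|L(q)|\le B\|q\|_1/N\qquad(\deg q\le3).$$
It is *trivial* if the measure $\nu=\sum_r\ell_r\delta_{j_r}$ is zero.

**Lemma 3.3.**

*(i) There are $O(B^3N^{7/2})$ non-trivial $B$-solutions.*

*(ii) There are $O(B^3N^4)$ trivial ones. For $H\geq1$, only $O(B^3N^3H)$ of these have $0<|j_1-j_2|\le H$.*

*(iii) Given non-zero $\ell_1,\dots,\ell_4$, there are $O(BN^3)$ choices of $(j_r)$ giving a $B$-solution, and $O(N^2)$ giving a trivial one.*

**Proof.** Suppose $\nu$ is given and has $p$ atoms, and suppose the $j_r$ take $p'\geq p$ distinct values. There are $O(N^{p'-p})$ choices for the values that are not atoms. At each of the $p'$ values the sum of the $\ell_r$ is prescribed, leaving $O((BN)^{4-p'})$ choices of $(\ell_r)$.

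For $\nu=0$ this proves (ii), since the condition $0<|j_1-j_2|\le H$ replaces one factor $N$ by $H$. It also shows that any $\nu$ with $p$ atoms comes from $O((BN)^{4-p})$ lists.

To prove (i), write $\nu=\sum_{i=1}^pn_i\delta_{m_i}$ with $m_1<\dots<m_p$ and $0<|n_i|\le4BN$. Testing with $q=1$ gives $\sum n_i=0$. So $p\ge2$, and $n_p$ is determined by the other $n_i$. Testing with $q=\prod_{i'>i}(x-m_{i'}/N)$ gives
$$\Big|\sum_{h\le i}n_h\prod_{i'>i}(m_{i'}-m_h)\Big|\le8BN^{p-i-1}\qquad(1\le i<p).\tag{2}$$
The case $i=1$ bounds a product of $p$ non-zero integers by $8BN^{p-2}$. Hence there are $O(BN^{p-1}\log^3N)$ choices of $(n_1,m_1,\dots,m_p)$. If $p\geq3$, the case $i=p-1$ leaves $O(B)$ choices of $n_{p-1}$ once the earlier $n_i$ are fixed. Thus $p=2$ and $p=3$ account for $O(B^3N^3\log^3N)$ lists.

If $p=4$, the case $i=2$ of (2) leaves
$$O\Big(1+\frac{BN}{(m_3-m_2)(m_4-m_2)}\Big)$$
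choices of $n_2$. The term $1$ contributes $O(B^2N^3\log^3N)$ lists. The second term, summed over $m_3$ and $m_4$, is $O(BN\log^2N)$. Moreover $|n_1|(m_2-m_1)^3\le8BN^2$, so the number of pairs $(n_1,m_2-m_1)$ is
$$\ll\sum_{1\le n\le4BN}(BN^2/n)^{1/3}\ll BN^{4/3}.$$
There are $N$ choices of $m_1$ and $O(B)$ of $n_3$. The second term therefore contributes $O(B^3N^{10/3}\log^2N)$ lists. This proves (i).

For (iii), testing with $q=x$ gives $|\sum\ell_rj_r|\le B$, so $j_1,j_2,j_3$ leave $O(B)$ choices of $j_4$. In a trivial solution with all $\ell_r\ne0$, every value of $j_r$ is repeated, so there are at most two values. ∎

## 4. The PCF along the full sequence: Proof of Theorem B (a)

From now on
$$\eta=\frac1{200k^2},\qquad H=\lceil N^{1-\eta}\rceil .$$
Divide $\{1,\dots,N\}$ into consecutive *cells* of $H$ integers, the last possibly shorter. There are $O(N^\eta)$ cells. Two cells are *apart* if they are neither equal nor adjacent. Cells which are apart are at distance at least $H$. Indices in cells which are not apart differ by less than $2H$.

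### 4.1 Distant quantum numbers

For cells $J_1,\dots,J_n$ which are pairwise apart, let $R(F;J_1,\dots,J_n)$ be the part of $R_n^{(N)}(F)$ with $j_i\in J_i$ for each $i$.

**Proposition 4.1.** *For $2\le n\le k$ and $F\in C_c^\infty(\mathbb R^{n-1})$, uniformly in the cells,*
$$\mathbb E\Big|R(F;J_1,\dots,J_n)-\int F\cdot\prod_{i=1}^n\frac{|J_i|}N\Big|^4\ll N^{-7/5}.$$

**Proof.** By Poisson summation,
$$R(F;J_1,\dots,J_n)=N^{-n}\sum_{\ell_1+\dots+\ell_n=0}\hat F\Big(\frac{\ell_1}N,\dots,\frac{\ell_{n-1}}N\Big)\prod_{i=1}^n\sum_{j\in J_i}e(\ell_i\theta_j).$$
The term $\ell=0$ is the main term. Since $\hat F$ decays rapidly, we may restrict to $|\ell_i|\le N^{1+\eta}$ with an error $O(1/N)$.

Sort the remaining terms according to the set $S=\{i:\ell_i\ne0\}$, and put $m=|S|\ge2$. Each $i\notin S$ gives a factor $|J_i|/N\le1$. What is left is $N^{-m}$ times a sum as in Lemma 3.1, over the lists $(\ell_i,j_i)_{i\in S}$ with $j_i\in J_i$, $\ell_i\neq0$ and $\sum\ell_i=0$. Its fourth moment is $O(N^{-4m}\mathcal V)$, where $\mathcal V$ counts the quadruples of such lists with resonant concatenation.

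The concatenation has $4m\le D+1$ entries. By Lemma 3.2, its four entries in each $J_i$ form a $B$-solution, with $B=CN^{D\eta}$ for a suitable constant $C$. In each of the four lists the $\ell_i$ sum to zero. So the $\ell$'s in any one cell are determined by those in the other cells. We now apply Lemma 3.3.

- Suppose the solution in some cell is trivial. Choose the solutions in the other cells first, and then the $j$'s in that cell. This gives $O((B^3N^4)^{m-1}N^2)$ quadruples.
- Suppose all $m$ solutions are non-trivial. The same procedure, with any cell taken last, gives $O((B^3N^{7/2})^{m-1}BN^3)$ quadruples.

Since $m\ge2$, both numbers are $O(B^{3m}N^{4m-3/2})$. Finally $B^{3m}\ll N^{12k^2\eta}\le N^{1/10}$. ∎

**Corollary 4.2.** *Fix $n$ and $F$ as above. For almost all $a$, uniformly over all families $\mathcal J$ of $n$-tuples of pairwise apart cells,*
$$\sum_{\mathcal J}R(F;J_1,\dots,J_n)=\int F\cdot\sum_{\mathcal J}\prod_i\frac{|J_i|}N+o(1)\qquad(N\to\infty).$$

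**Proof.** The probability that some tuple of cells has an error exceeding $N^{-1/20}$ is $O(N^{k\eta-6/5})$. This is summable in $N$. By the Borel–Cantelli lemma, the total error is eventually $O(N^{k\eta-1/20})=o(1)$. ∎

### 4.2 Close quantum numbers

Let $F\in C_c^\infty(\mathbb R)$ and choose a band-limited $f\ge|F|$. Apply Proposition 2.1 with $\phi=x^2$, $(\alpha,\beta)=(a_2,a_1)$ and $2H$ in place of $H$, absorbing the other terms into $\omega_j$. The main term is $O(H/N)$. The variance is $O(N^{-1-\eta}\log N)$, which is summable. Hence for almost all $a$,
$$\frac1N\sum_{0<|j-j'|\le2H}|F_N(\theta_j-\theta_{j'})|\longrightarrow0.\tag{3}$$
By Corollary 4.2, the pairs of cells which are apart contribute $\int F+o(1)$ to $R_2^{(N)}(F)$. By (3), the other pairs contribute $o(1)$. This proves Theorem B (a). ∎

## 5. Level spacings: Proof of Theorem B (b)

By §1 we may take $g\in C_c^\infty(\mathbb R)$ with $0\le g\le1$. For a set $J$ of indices put
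$$y_j(u)=g_N(\theta_j-u),\qquad Z_J=\sum_{j\in J}y_j .$$
All integrals with respect to $u$ are over $[0,1]$. For large $N$ we have $0\le y_j\le1$, $\int y_j\,du=\lambda/N$ and $G_N(g)=\int\prod_j(1-y_j)\,du$.

Let $F(x)=\int g(x_1+t)\cdots g(x_{n-1}+t)g(t)\,dt$, so that $\int F=\lambda^n$. Unfolding the integral in $u$ gives
$$\int y_{j_1}\cdots y_{j_n}\,du=\frac1NF_N(\theta_{j_1}-\theta_{j_n},\dots,\theta_{j_{n-1}}-\theta_{j_n}).\tag{4}$$
Thus Corollary 4.2 evaluates sums of the integrals $\int Z_{J_1}\cdots Z_{J_n}du$ over pairwise apart cells, for $n\le k$.

### 5.1 One close pair

**Lemma 5.1.** *Fix $\Delta>0$ and $0\le m\le k-2$. For each $N$, let $I_0,\dots,I_m\subset[1,N]$ be intervals at mutual distance at least $\Delta N$. Put*
$$Y=\sum_{j,j'\in I_0,\ 0<|j-j'|\le2H}y_jy_{j'} .$$
*Then $\int YZ_{I_1}\cdots Z_{I_m}\,du\to0$ for almost all $a$.*

**Proof.** Write $Z_{I_b}=\lambda|I_b|/N+\tilde Z_b$ and expand the product. By (3) and (4), $\int Y\,du\to0$. After relabelling, it remains to treat
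$$X_N=\int Y\tilde Z_1\cdots\tilde Z_n\,du,\qquad1\le n\le k-2 .$$
Put $B=N^{\eta/(4k)}$. Expand each $y_j$ by (1) and truncate at $|\ell|\le BN$, which costs $O(1/N)$. Then $X_N$ is $N^{-n-2}$ times a sum as in Lemma 3.1, over the lists
$$(\ell,j),\ (\ell',j'),\ (\ell_1,j_1),\dots,(\ell_n,j_n).$$
Here $j,j'\in I_0$ with $0<|j-j'|\le2H$, and $j_b\in I_b$ with $\ell_b\ne0$. All the $\ell$'s together sum to zero.

We count pairs of such lists with resonant concatenation. The concatenation has $2n+4\le D+1$ entries, so Lemma 3.2 applies to each interval.

The four entries in $I_0$ form a $B$-solution. By Lemma 3.3 (i) and (ii), there are $O(B^3N^3H)$ choices for them.

For $b\ge1$, let $(\ell_b,j_b)$ and $(\ell_b',j_b')$ be the two entries in $I_b$. Testing with $q=1$ and $q=x$ gives $\ell'_b=-\ell_b$ and $|\ell_b(j_b-j'_b)|\le B$. So there are $O(BN)$ choices of $(j_b,j_b')$ and $O(BN)$ choices of $\ell_b$. The last of these, $\ell_n$, is determined by the other $\ell$'s. Therefore
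$$\mathbb E|X_N|^2\ll N^{-2n-4}B^3N^3H(BN)^{2n-1}\ll B^{2k}HN^{-2}\ll N^{-1-\eta/2},$$
which is summable. ∎

### 5.2 Inclusion–exclusion

Fix an integer $M\ge k$. For $1\le b\le M$, let $I_b$ be the union of the cells contained in
$$\big((b-1)N/M,\ bN/M-N/M^2\big].$$
These intervals are at mutual distance at least $N/M^2$, and $|I_b|/N\to1/M-1/M^2$. Put
$$Z_b=Z_{I_b},\qquad W_b=1-\prod_{j\in I_b}(1-y_j),\qquad V_b=\sum_{j<j'\ \mathrm{in}\ I_b}y_jy_{j'} .$$
Then $0\le W_b\le1$ and $0\le Z_b-W_b\le V_b$. The indices outside the $I_b$ form a proportion $1/M+o(1)$ of all indices, so
$$\Big|G_N(g)-\int\prod_b(1-W_b)\,du\Big|\le\frac\lambda M+o(1).\tag{5}$$

Let $\sigma_i$ be the $i$th elementary symmetric polynomial in $M$ variables. Bonferroni's inequalities give
$$0\le(-1)^k\Big(\prod_b(1-W_b)-\sum_{i<k}(-1)^i\sigma_i(W)\Big)\le\sigma_k(W)\le\sigma_k(Z).\tag{6}$$
By (4) and Corollary 4.2, for almost all $a$ and all $i\le k$,
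$$\lim_{N\to\infty}\int\sigma_i(Z)\,du=\binom Mi\lambda^i\Big(\frac1M-\frac1{M^2}\Big)^i=\frac{\lambda^i}{i!}+O\Big(\frac1M\Big).\tag{7}$$

It remains to compare $\sigma_i(W)$ with $\sigma_i(Z)$ for $1\le i\le k-1$. Replacing one factor at a time gives
$$0\le\sigma_i(Z)-\sigma_i(W)\le\sum V_{b}Z_{b_1}\cdots Z_{b_{i-1}},$$
where the sum is over distinct $b,b_1,\dots,b_{i-1}$. It has at most $M^i$ terms.

Now $V_b$ is at most $\sum Z_JZ_{J'}+Y$, where $J,J'$ run over the cells of $I_b$ which are apart, and $Y$ is as in Lemma 5.1 with $I_0=I_b$. The first part leads to products over $i+1\le k$ pairwise apart cells, and Corollary 4.2 bounds its contribution by $(\lambda/M)^{i+1}+o(1)$. The second part contributes $o(1)$ by Lemma 5.1. Hence
$$\limsup_{N\to\infty}\int\big(\sigma_i(Z)-\sigma_i(W)\big)\,du\le\frac{\lambda^{i+1}}M.\tag{8}$$

Combine (5)–(8) and let $M\to\infty$. For almost all $a$, every limit point $G$ of $G_N(g)$ satisfies
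$$0\le(-1)^k\Big(G-\sum_{i<k}\frac{(-\lambda)^i}{i!}\Big)\le\frac{\lambda^k}{k!}.$$
By Taylor's theorem, $e^{-\lambda}$ satisfies the same inequalities. This proves Theorem B (b). ∎

## 6. Higher correlations: Proof of Theorem B (c)

Corollary 4.2 shows that the tuples of pairwise apart cells contribute $\int F+o(1)$ to $R_k^{(N)}(F)$. We must bound the remaining tuples, and this requires some control of clusters.

Put $A=\log N$. A tuple $(j_0,\dots,j_d)$ of distinct indices is *tight* if $\|\theta_{j_i}-\theta_{j_0}\|\le A/N$ for all $i$. Put
$$\Pi_i=\prod_{h<i}\frac{|j_i-j_h|}N .$$

**Lemma 6.1.** *For $d\le D$, the probability that $(j_0,\dots,j_d)$ is tight is*
$$\ll\prod_{i=1}^d\frac AN\Big(1+\frac1{N\Pi_i}\Big).$$

**Proof.** Modulo constants, expand $\sum a_ix^i$ in the basis consisting of $\prod_{h<i}(x-j_h/N)$ for $1\le i\le d$ and $x^i$ for $d<i\le D$. The change of basis is triangular, with unit diagonal and bounded entries. So it has Jacobian one, and the new coefficients $b_i$ lie in a bounded box.

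The difference $\theta_{j_i}-\theta_{j_0}$ does not depend on $b_{i+1},\dots,b_d$. It is affine in $b_i$, with slope $\pm N\Pi_i$. The $i$th condition therefore confines $b_i$ to a set of measure $O(\frac AN(1+\frac1{N\Pi_i}))$. Integrate over $b_d,b_{d-1},\dots,b_1$ in this order. ∎

Call a tuple *regular* if all $\Pi_i\ge1/N$. Call it *critical* if $(j_0,\dots,j_{d-1})$ is regular and $\Pi_d<1/N$. A critical tuple has $d\ge2$, and every non-regular tuple begins with a critical one. Consider three counts of tight tuples:

- $T_1$ counts the regular ones of length $D+1$;
- $T_2$ counts the regular ones of length $k$ having two entries within $2H$ of each other;
- $T_3$ counts the critical ones of length at most $D+1$.

Lemma 6.1 gives $\mathbb ET_1\ll NA^D$ and $\mathbb ET_2\ll HA^{k-1}$. Summing over $j_0,\dots,j_{d-1}$ with $j_d$ fixed shows that $\sum1/\Pi_d\ll N(N\log N)^d$. Hence
$$\mathbb ET_3\ll\sum_{d\le D}\Big(\frac AN\Big)^d\sum_{j_0,\dots,j_d}\frac1{N\Pi_d}\ll(\log N)^{2D}.$$

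Call $N$ *good* for $a$ if
$$T_1\le N^{1+\eta/2},\qquad T_2\le N^{1-\eta/2},\qquad T_3\le N^{\eta/2}.$$
By Markov's inequality, $N$ is bad with probability $O(N^{-\eta/3})$. So $\sum_{N\ \mathrm{bad}}N^{-1+\eta/4}$ converges for almost all $a$, and then only $O(X^{1-\eta/4})$ integers $N\le X$ are bad.

Suppose $N$ is good. Let $K$ be the maximum over $j_0$ of the number of $j\neq j_0$ with $\|\theta_j-\theta_{j_0}\|\le A/N$. If $K\ge D$, there are $\gg K^D$ tight tuples of length $D+1$. Each is regular or begins with a tight critical tuple, so
$$K^D\ll T_1+T_3K^{D-2}.$$
It follows that $K\ll N^{2/D}$. A tight non-regular $k$-tuple, which can exist only when $k\geq3$, begins with a tight critical tuple of length at least three. The number of such $k$-tuples is therefore
$$\ll T_3K^{k-3}\ll N^{(1+\eta)/2}.$$

Every tuple contributing to $R_k^{(N)}(F)$ is tight once its last entry is moved to the front. Hence the tuples with two entries within $2H$ of each other contribute $O(N^{-1}(T_2+N^{(1+\eta)/2}))$. This tends to zero along the good $N$, which proves Theorem B (c). ∎

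## 7. Generic Hamiltonians: Proof of Theorem C

Fix $k$, put $D=4k-1$, and condition on $(a_d)_{d>D}$. The vector $(a_1,\dots,a_D)$ still has a density. So Theorem B applies with
$$\omega_{N,j}=N\phi(j/N)+N\sum_{d>D}a_d(j/N)^d .$$
By Fubini's theorem, its conclusions hold almost surely, and they do so for all $k$ at once.

Letting $k\to\infty$ in Theorem B (b) gives $G_N(g)\to e^{-\int g}$ for all $g$. Part (a) now follows from Proposition 1.1 and Theorem B (a).

Theorem B (c) gives, for each $k$, a set $\mathcal N_k$ of density one along which $R_k^{(N)}$ is Poisson. Put
$$\mathcal N=\bigcup_{k\geq2}\big(\mathcal N_2\cap\dots\cap\mathcal N_k\cap[X_k,X_{k+1})\big).$$
If the $X_k$ increase fast enough, then $\mathcal N$ has density one, and each $\mathcal N\setminus\mathcal N_k$ is finite. This proves (b). ∎

**Proof of the Corollary.** A Borel set is prevalent if some compactly supported probability measure gives full mass to all of its translates. Conditions (a) and (b) involve countably many limits, ordinary or in density, of continuous functions of $\Phi$. So they define a Borel set.

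Take $a_d$ uniform on $[-1/d!,1/d!]$. The law of $\sum a_dx^d$ is compactly supported in both spaces, and Theorem C gives the first assertion. For the second, apply Theorem C to $\alpha(\phi+\sum a_dx^d)+\beta x$ for each $\alpha\neq0$ and $\beta$, and use Fubini's theorem. ∎

## 8. Appendix: The quadratic case

We prove Theorem A (b). Here $\theta_j=\alpha j^2/N+\beta j$, so
$$\theta_{j'}-\theta_j=(j'-j)\Big(\alpha\frac{j+j'}N+\beta\Big).\tag{9}$$
All pairs with the same sum $j+j'$ share the second factor. One good rational approximation thus produces a positive proportion of near degeneracies.

We use the Duffin–Schaeffer conjecture, proved by Koukoulopoulos and Maynard [K.M]. It states that if $\psi\ge0$ and $\sum\psi(N)\varphi_E(N)/N=\infty$, then for almost all $\gamma\in[0,1]$ the inequality $|\gamma-m/N|\le\psi(N)/N$ has infinitely many solutions in coprime $m,N$. (For $\mathcal N=\mathbb N$, Khinchin's theorem is enough.)

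Take $\psi(N)=\epsilon1_{\mathcal N}(N)/N$ with $1/\epsilon\in\mathbb N$. After removing countably many null sets of $\beta$, we have the following. Whenever $p/q$ is rational and $\gamma=(p/q-\beta)/\alpha$ lies in $(1/2,1)$, the inequality
$$|\gamma-m/N|\le\epsilon/N^2\tag{10}$$
has infinitely many solutions with $N\in\mathcal N$, for every such $\epsilon$.

Fix one such $p/q$ with $q$ odd. Consider a solution of (10) with $N$ large. Then $N/2\le m\le N$ and
$$|\alpha m/N+\beta-p/q|\le|\alpha|\epsilon/N^2 .$$
There are at least $N/(5q)$ integers $1\le j<m/2$ with $2j\equiv m\pmod q$. For each of them, (9) gives $\|\theta_{m-j}-\theta_j\|\le|\alpha|\epsilon/N$.

The pairs $\{j,m-j\}$ are disjoint. In each pair, the eigenangle that comes first on the short arc joining them is followed by a gap of length at most $|\alpha|\epsilon/N$. Thus for every $\epsilon$ there are infinitely many $N\in\mathcal N$ with
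$$\mu_N([0,|\alpha|\epsilon])\ge\frac1{5q},\qquad R_2^{(N)}([-|\alpha|\epsilon,|\alpha|\epsilon])\ge\frac2{5q}.$$
The corresponding Poisson values are $O(\epsilon)$, while $q$ does not depend on $\epsilon$. This proves Theorem A (b). ∎

The divergence hypothesis holds for $N_m=[m\log m]$ because $\varphi_E(N)\gg N/\log\log N$.
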